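\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sums of Laplacian eigenvalues and Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_{r-1}^+(X)$ be the upper Laplacian acting on the $(r-1)$-dimensional faces of a simplicial complex $X$. Let $\lambda_1\ge\cdots\ge\lambda_n$ be its eigenvalues, and let $d_1\ge\cdots\ge d_n$ be the degrees of these faces. Lew proved that
\[
   \sum_{i=1}^k\lambda_i\le\sum_{j=1}^{(r+1)k}d_j
\]
whenever $1\le k\le n/(r+1)$. We give a short, direct proof of this theorem, by applying the inequalities of Bessel and Cauchy--Schwarz to each row of the boundary matrix. The proof also shows that the inequality is strict for connected graphs when $k>1$, as Lew suspected.
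\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with degrees $d_1(G)\ge d_2(G)\ge\cdots$. Its \emph{Laplacian} $L(G)$ is the diagonal matrix of degrees minus the adjacency matrix. We list the eigenvalues of a real symmetric matrix $M$ as $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$.

One of the earliest estimates for the spectrum of $L(G)$ is the bound
\begin{equation}\label{eq:AM}
   \lambda_1(L(G))\le d_1(G)+d_2(G)
\end{equation}
of Anderson and Morley \cite{AM}. Much later work concerns the sum of the $k$ largest eigenvalues. In \cite{Bai}, Bai proved that this sum is at most $\sum_j\min\{d_j(G),k\}$, settling a conjecture of Grone and Merris \cite{GM}. Recently, Kothari and Tudose \cite{KT} proved Brouwer's conjecture that it is at most $|E|+\binom{k+1}{2}$.

The same questions arise for the Laplacians of simplicial complexes, introduced by Eckmann \cite{Eck}. A \emph{simplicial complex} $X$ is a family of subsets of a finite set $V$, called \emph{faces}, that contains all subsets of each of its members. We write $X(i)$ for the set of faces of size $i+1$, or \emph{$i$-faces}, $f_i(X)$ for their number, and $\dim(X)$ for the largest $i$ with $f_i(X)>0$. Order $V$ linearly, and let $1\le r\le\dim(X)$. For $\tau\in X(r)$ and $v\in\tau$, put $(\tau:\tau\setminus\{v\})=(-1)^{|\{x\in\tau:\,x<v\}|}$. The \emph{boundary matrix} $B_r(X)$ has rows indexed by $X(r-1)$, columns indexed by $X(r)$, and entries
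\[
   B_r(X)_{\sigma,\tau}=\begin{cases}
      (\tau:\sigma) & \text{if } \sigma\subset\tau,\\
      0 & \text{otherwise.}
   \end{cases}
\]
The \emph{upper Laplacian} is $L_{r-1}^+(X)=B_r(X)B_r(X)^T$. For a graph and $r=1$, this is $L(G)$. The \emph{degree} of an $(r-1)$-face is the number of $r$-faces containing it, and $d_j^{(r)}(X)$ denotes the $j$-th largest of these degrees.

In \cite{Lew}, Lew extended \eqref{eq:AM} both to sums of eigenvalues and to higher dimensions.

\begin{theorem}[Lew {\cite[Theorem 1.6]{Lew}}]\label{thm:main}
Every simplicial complex $X$ satisfies
\[
   \sum_{i=1}^k\lambda_i(L_{r-1}^+(X))\le\sum_{j=1}^{(r+1)k}d_j^{(r)}(X)
\]
for all integers $1\le r\le\dim(X)$ and $1\le k\le f_{r-1}(X)/(r+1)$.
\end{theorem}

The case $k=1$ had been obtained by Fan, Wu, and Wang \cite{FWW}. Theorem \ref{thm:main} is not subsumed by the bounds of \cite{Bai,KT}, nor by their extensions to complexes due to Zhang, Song, and Fan \cite{ZSF}: for a long cycle it gives $4k$, while those bounds are at least the length of the cycle.

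The only earlier proof of Theorem \ref{thm:main} that we know of is Lew's. He subtracts from $B_r(X)^TB_r(X)$ a suitably weighted sum of $(r+1)k$ rank-one matrices, computes the entries of the remainder, bounds its largest eigenvalue by Ger\v{s}gorin's theorem, and reassembles the pieces using Ky Fan's inequality. The case $f_r(X)<k$ is treated separately.

Here we give a proof that needs no decomposition, no separate cases, and neither of these two eigenvalue theorems. The sum of eigenvalues is a sum of contributions, one from each $(r-1)$-face. By Bessel's inequality, each face contributes a fraction, between $0$ and $1$, of its degree. By the Cauchy--Schwarz inequality, these fractions add up to at most $(r+1)k$. The total is therefore at most the sum of the $(r+1)k$ largest degrees.

The ingredients are classical. We work with $B_r(X)^TB_r(X)$, as is done in \cite{AM,Lew}. Combining Bessel's inequality with a bound on the total weight is the device used by Li and Yau \cite{LY} for sums of Dirichlet eigenvalues, and the last step, often called the bathtub principle, is familiar from the proof of Ky Fan's maximum principle \cite{Fan}. The Cauchy--Schwarz step amounts to the known fact that the normalized upper Laplacian has no eigenvalue above $r+1$ (see \cite{HJ}).

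Lew suspected that equality never holds in Theorem \ref{thm:main} for a connected graph and $k>1$ \cite[Section 3.1]{Lew}. As a by-product of the proof, we confirm this. Call two $r$-faces \emph{adjacent} if they share an $(r-1)$-face, and call the connected components of the resulting graph on $X(r)$ the \emph{$r$-components} of $X$.

\begin{proposition}\label{prop:equality}
Suppose that equality holds in Theorem \ref{thm:main} and that $d_{(r+1)k}^{(r)}(X)>0$. Then the number of $r$-components of $X$ is at least $k$. In particular, if $G=(V,E)$ is a connected graph and $2\le k\le|V|/2$, then
\[
   \sum_{i=1}^k\lambda_i(L(G))<\sum_{j=1}^{2k}d_j(G).
\]
\end{proposition}

Section \ref{sec:prelims} recalls two textbook facts and matches our definition of the Laplacian with Lew's. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:equality}. In Section \ref{sec:conclusion}, we relate the argument to Lew's and read off some known variants of the theorem.

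\section{Preliminaries}\label{sec:prelims}

\subsection{Linear algebra}

\begin{lemma}[Bessel's inequality]\label{lem:bessel}
If $u_1,\ldots,u_\ell\in\R^N$ are orthonormal and $b\in\R^N$, then $\sum_{i=1}^\ell\ip{b}{u_i}^2\le\|b\|^2$.
\end{lemma}
\begin{proof}
The right side minus the left side equals $\|b-\sum_i\ip{b}{u_i}u_i\|^2$.
\end{proof}

\begin{lemma}\label{lem:transpose}
For a real matrix $B$, the positive semi-definite matrices $BB^T$ and $B^TB$ have the same positive eigenvalues, counted with multiplicity.
\end{lemma}
\begin{proof}
For $\lambda>0$, the map $u\mapsto Bu$ sends the $\lambda$-eigenspace of $B^TB$ to that of $BB^T$, and $v\mapsto B^Tv/\lambda$ is its inverse.
\end{proof}

\subsection{Entries of the upper Laplacian}

In \cite{Lew}, the upper Laplacian is introduced through its entries. Although we never use them, let us check that the definitions agree. The diagonal entries of $B_r(X)B_r(X)^T$ are the degrees. For $\sigma\ne\sigma'$, the $(\sigma,\sigma')$ entry vanishes unless $\tau=\sigma\cup\sigma'$ is an $r$-face. In that case, write $\rho=\sigma\cap\sigma'$, $\sigma=\rho\cup\{x\}$ and $\sigma'=\rho\cup\{y\}$, say with $x<y$. Then $(\tau:\sigma')=(\sigma:\rho)$ and $(\tau:\sigma)=-(\sigma':\rho)$, so the entry is $(\tau:\sigma)(\tau:\sigma')=-(\sigma:\rho)(\sigma':\rho)$, as in \cite{Lew}.

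\section{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:equality}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $B=B_r(X)$ and $m=(r+1)k$. Let $\sigma_1,\ldots,\sigma_n$ be the $(r-1)$-faces, with degrees $d_1\ge\cdots\ge d_n$, and let $b_j$ be the row of $B$ indexed by $\sigma_j$. Thus $b_j$ equals $\pm1$ on the $d_j$ faces $\tau\in X(r)$ containing $\sigma_j$, and vanishes elsewhere. Take orthonormal eigenvectors $u_1,\ldots,u_\ell$ of $B^TB$ for its $\ell=\min\{k,f_r(X)\}$ largest eigenvalues, and put
\[
   p_j=\sum_{i=1}^\ell\sum_{\tau\supset\sigma_j}u_i(\tau)^2,
   \qquad w_j=\min\{1,p_j\}.
\]
Each $r$-face contains exactly $r+1$ of the $\sigma_j$, so
\begin{equation}\label{eq:mass}
   \sum_{j=1}^n w_j\le\sum_{j=1}^n p_j=(r+1)\ell\le m.
\end{equation}
Bessel's inequality, and the Cauchy--Schwarz inequality on the support of $b_j$, give respectively
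\begin{equation}\label{eq:two}
   \sum_{i=1}^\ell\ip{b_j}{u_i}^2\le d_j
   \qquad\text{and}\qquad
   \sum_{i=1}^\ell\ip{b_j}{u_i}^2\le d_jp_j.
\end{equation}
Hence, by Lemma \ref{lem:transpose},
\begin{equation}\label{eq:weighted}
   \sum_{i=1}^k\lambda_i(BB^T)=\sum_{i=1}^\ell\|Bu_i\|^2
   =\sum_{j=1}^n\sum_{i=1}^\ell\ip{b_j}{u_i}^2\le\sum_{j=1}^n d_jw_j.
\end{equation}
The weights $w_j$ lie in $[0,1]$ and have sum at most $m$, while $d_j-d_m$ is non-negative for $j\le m$ and non-positive for $j>m$. Therefore,
\begin{equation}\label{eq:bathtub}
   \sum_{j=1}^n d_jw_j=d_m\sum_{j=1}^n w_j+\sum_{j=1}^n(d_j-d_m)w_j
   \le md_m+\sum_{j=1}^m(d_j-d_m)=\sum_{j=1}^m d_j,
\end{equation}
which proves the theorem.
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Proposition \ref{prop:equality}]
We keep the notation above. By assumption, both \eqref{eq:weighted} and \eqref{eq:bathtub} are equalities. Since $d_m>0$, equality in \eqref{eq:bathtub} forces $\sum_jw_j=m$. By \eqref{eq:mass}, it follows that $\ell=k$ and that $w_j=p_j$ for all $j$. Equality in \eqref{eq:weighted} now means that
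\[
   \ip{b_j}{u_i}^2=d_j\sum_{\tau\supset\sigma_j}u_i(\tau)^2
   \qquad\text{for all } i \text{ and } j.
\]
By the equality case of the Cauchy--Schwarz inequality, each $u_i$ agrees with a multiple of $b_j$ on the support of $b_j$. The same then holds for every vector in the $k$-dimensional space $U$ spanned by $u_1,\ldots,u_k$. So, if $u\in U$ vanishes on an $r$-face, it vanishes on all adjacent $r$-faces, and hence on the whole $r$-component. Evaluation at one chosen face from each $r$-component is thus an injective linear map on $U$, and the number of $r$-components is at least $k$.

A connected graph with at least two vertices has only positive degrees and a single $1$-component, which gives the last assertion.
\end{proof}

A similar connectivity argument determines the multiplicity of $r+1$ as an eigenvalue of the normalized upper Laplacian; see Song, Wu, and Fan \cite{SWF}. The hypothesis $d_{(r+1)k}^{(r)}(X)>0$ cannot be dropped: a $3$-cycle together with an isolated vertex has a single $1$-component, and for $r=1$, $k=2$ both sides in Theorem \ref{thm:main} equal $6$.

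\section{Concluding remarks}\label{sec:conclusion}

Our argument may be viewed as dual to Lew's. For a face with $d_j>d_m$, his decomposition splits the rank-one matrix determined by $b_j$ in the proportions $1-d_m/d_j$ and $d_m/d_j$. This corresponds to averaging the two estimates in \eqref{eq:two} with those coefficients. By taking the minimum of the two estimates, we avoid having to find the coefficients or to analyze the matrix that they produce.

\subsection{Two refinements}

Inequality \eqref{eq:weighted} holds for all $1\le k\le f_{r-1}(X)$, and it yields two known refinements of Theorem \ref{thm:main}. First, for $k=1$ it gives
\[
   \lambda_1(L_{r-1}^+(X))\le\sum_{j=1}^n d_jp_j
   =\sum_{\tau\in X(r)}u_1(\tau)^2\sum_{j:\,\sigma_j\subset\tau}d_j
   \le\max_{\tau\in X(r)}\sum_{j:\,\sigma_j\subset\tau}d_j,
\]
which is the bound of \cite{AM} for graphs and of \cite[Theorem 3.5]{FWW} in general.

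Second, suppose that $X(r-1)$ splits into $r+1$ classes so that each $r$-face contains exactly one member of each class. Then the $p_j$ add up to $\ell\le k$ on each class $C$, and we may apply \eqref{eq:bathtub} within $C$, with $\min\{k,|C|\}$ in place of $m$. So $C$ contributes to \eqref{eq:weighted} at most the sum of its $\min\{k,|C|\}$ largest degrees. For an $(r+1)$-partite $r$-dimensional complex, with the $(r-1)$-faces classified by the part that they miss, this is \cite[Theorem 1.9]{Lew}.

\subsection{Signless Laplacians}

The signs of the entries of $B$ played no role in Section \ref{sec:main}. The proof of Theorem \ref{thm:main} therefore applies to $BB^T$ for any matrix $B$ with entries in $\{0,1,-1\}$ and exactly $r+1$ non-zero entries in each column, with $d_j$ the number of non-zero entries in row $j$. This includes the signless version of the theorem, \cite[Theorem 7.5]{Lew}.

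\begin{thebibliography}{99}

\bibitem{AM}
W.~N. Anderson, Jr. and T.~D. Morley,
\emph{Eigenvalues of the Laplacian of a graph},
Linear and Multilinear Algebra \textbf{18} (1985), 141--145.

\bibitem{Bai}
H.~Bai,
\emph{The Grone--Merris conjecture},
Trans. Amer. Math. Soc. \textbf{363} (2011), 4463--4474.

\bibitem{Eck}
B.~Eckmann,
\emph{Harmonische Funktionen und Randwertaufgaben in einem Komplex},
Comment. Math. Helv. \textbf{17} (1945), 240--255.

\bibitem{Fan}
K.~Fan,
\emph{On a theorem of Weyl concerning eigenvalues of linear transformations I},
Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 652--655.

\bibitem{FWW}
Y.-Z. Fan, H.-F. Wu, and Y.~Wang,
\emph{The largest Laplacian eigenvalue and the balancedness of simplicial complexes},
J. Algebraic Combin. \textbf{61} (2025), Paper No.~53.

\bibitem{GM}
R.~Grone and R.~Merris,
\emph{The Laplacian spectrum of a graph II},
SIAM J. Discrete Math. \textbf{7} (1994), 221--229.

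\bibitem{HJ}
D.~Horak and J.~Jost,
\emph{Spectra of combinatorial Laplace operators on simplicial complexes},
Adv. Math. \textbf{244} (2013), 303--336.

\bibitem{KT}
P.~K. Kothari and S.~Tudose,
\emph{On Brouwer's Laplacian conjecture},
arXiv:2606.12197 (2026).

\bibitem{Lew}
A.~Lew,
\emph{Sums of Laplacian eigenvalues and sums of degrees},
arXiv:2508.04209 (2025).

\bibitem{LY}
P.~Li and S.-T. Yau,
\emph{On the Schr\"odinger equation and the eigenvalue problem},
Comm. Math. Phys. \textbf{88} (1983), 309--318.

\bibitem{SWF}
Y.-M. Song, H.-F. Wu, and Y.-Z. Fan,
\emph{The largest normalized Laplacian eigenvalue and incidence balancedness of simplicial complexes},
arXiv:2407.13791 (2024).

\bibitem{ZSF}
H.-Z. Zhang, Y.-M. Song, and Y.-Z. Fan,
\emph{Degree majorization and Laplacian eigenvalue sums for simplicial complexes},
arXiv:2607.20910 (2026).

\end{thebibliography}

\end{document}
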